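\documentclass[a4paper, 12pt]{article}

\usepackage[margin = 2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}

\title{Throughput maximizing server allocations\\ in closed queueing networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Consider a closed queueing network with $N$ jobs, where a given number of identical servers must be divided among the stations so as to maximize the throughput. In 1988, Shanthikumar and Yao proved that adding the servers greedily is optimal for two stations, and conjectured that it is optimal in general. We disprove the conjecture for every larger number of stations. Moreover, we construct arbitrarily large networks where the optimum exceeds the greedy throughput by more than five percent, and we prove that the allocation problem is NP-hard. On the positive side, marginal allocation at a fixed trial rate always achieves a fraction $1 - 1/\sqrt{N}$ of the optimum, and the problem has a polynomial-time approximation scheme.
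\end{abstract}

\section{Introduction}

We study a network of multi-server stations through which a fixed population of jobs circulates. The stations have different workloads, and the designer has a budget of identical servers to distribute among them. This is a standard model of a manufacturing system, where the servers are machines or workers and the population is fixed by the number of pallets.

The objective is to maximize the throughput. A natural rule gives one server to each station and then adds the others one by one, each time at the station where the throughput increases the most. Shanthikumar and Yao \cite{SY88} proved that this greedy heuristic is optimal for two stations and left its optimality in general as a conjecture. The analogous statement for the mean number of jobs in an open network is true, because that objective is a sum of convex functions, one for each station.

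In a closed network, however, the flow through a station depends on the servers at all the other stations. We show that in a large network the greedy rule ranks the stations by how much one more server would shorten their queues at the \emph{current} throughput. This ranking may be reversed as the throughput grows, and a server placed early on may then be missing from a later bottleneck. The remedy is to compute the ranking at the \emph{final} throughput, which can be estimated by a one-dimensional search.

\subsection{Main contributions}

Our main result is that the conjecture is false. We give a network with three stations and thirty jobs in which the optimal allocation takes a server away from one station when the budget grows from six to seven. Hence, no rule that builds its allocations by successive additions can be optimal for all budgets.

The failure does not disappear with scale. We construct networks with arbitrarily many stations, and only two distinct workloads, where the optimal throughput is more than $1.05$ times that of the greedy rule. The gap persists even if the greedy rule receives a number of extra servers proportional to the number of stations.

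We then show that no efficient exact rule should be expected, because the problem is NP-hard. The reduction uses stations with many servers and almost no spare capacity. In this regime, a second-order expansion of the throughput contains a quadratic term that encodes a partition problem.

Finally, we bound the throughput of every allocation from both sides in terms of an open network. The bounds imply that the best allocation for the open network loses at most a fraction $1/\sqrt{N}$ of the optimal throughput, whatever the workloads, the budget and the number of stations. They also yield a polynomial-time approximation scheme.

\subsection{Related work}

The closest work is \cite{SY88}. Besides the two-station theorem and the conjecture, it proves that stations with larger workloads should not get fewer servers, and it develops an exact search algorithm. The same authors showed that the throughput is concave in the number of servers at a single station \cite{SY87}. Dallery and Stecke \cite{DS90} treat a different problem, where the workloads can be chosen as well. We are not aware of an earlier resolution of the conjecture, or of a hardness result or approximation scheme for the problem with fixed workloads.

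Marginal allocation of servers in open systems was studied by Rolfe \cite{R71}. The convexity that justifies it was proved by Dyer and Proll \cite{DP77} for exponential service times and by Weber \cite{W80} in general. Boxma, Rinnooy Kan and van Vliet \cite{BRV90} applied the method to open manufacturing networks. The rule in Section \ref{sub: trial rate} uses this classical method; our contribution there is the guarantee for the closed network.

Replacing a closed network by an open one with the same mean population is the fixed-population-mean method of Whitt \cite{W84}. Its use as a lower bound for the throughput goes back to Zahorjan \cite{Z83} and Whitt, and Kelly \cite{K89} studied capacity allocation within this type of approximation. Local limit theorems are a standard tool for large closed networks; see Fayolle and Lasgouttes \cite{FL96}. The scaling in our reduction is the nondegenerate slowdown regime studied by Atar \cite{A12}.

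\subsection{Outline of the paper}

Section \ref{sec: formulation} describes the model and states the throughput bounds. Section \ref{sec: rules} defines the two allocation rules and states the theorems. The bounds and the approximation guarantees are proved in Section \ref{sec: bounds}, the counterexamples in Section \ref{sec: greedy}, and the hardness result in Section \ref{sec: hardness}. Two asymptotic estimates are proved in Appendix \ref{app: auxiliary}.

\section{Problem formulation}
\label{sec: formulation}

The throughput is defined in Section \ref{sub: notation} and the allocation problem in Section \ref{sub: problem}. Section \ref{sub: bounds} introduces the associated open network and the bounds that it provides.

\subsection{Basic notation}
\label{sub: notation}

Consider a Gordon--Newell network \cite{GN67} with $M$ stations and $N \geq 1$ jobs. The workload $\rho_i > 0$ of station $i$ is its visit ratio times its mean service time. An allocation is a vector $c = (c_1, \dots, c_M)$ of positive integers, where $c_i$ is the number of servers at station $i$. We write $|c|$ for the sum of the entries of $c$ and $e_i$ for the $i$th unit vector.

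A station with workload $\rho$ and $s$ servers has the generating function
\begin{equation}
\label{eq: generating function}
f_{\rho, s}(z) \defeq \sum_{n = 0}^\infty \frac{(\rho z)^n}{\prod_{k = 1}^n \min\{k, s\}} = \frac{1}{1 - \rho z / s} \sum_{k = 0}^{s - 1} \left(1 - \frac{k}{s}\right) \frac{(\rho z)^k}{k!}.
\end{equation}
Let $G_n(c)$ be the coefficient of $z^n$ in $\prod_i f_{\rho_i, c_i}(z)$. This is the normalizing constant of the stationary distribution with $n$ jobs, and the corresponding throughput is
\begin{equation*}
T_n(c) \defeq \frac{G_{n - 1}(c)}{G_n(c)} \quad \text{for} \quad n \geq 1, \qquad T_0(c) \defeq 0.
\end{equation*}
We abbreviate $T_N(c)$ to $T(c)$. By \eqref{eq: generating function}, the series $(1 - \rho_i z / c_i) \prod_l f_{\rho_l, c_l}(z)$ has nonnegative coefficients. This gives the bottleneck bound
\begin{equation}
\label{eq: bottleneck}
T(c) \leq c_i / \rho_i \quad \text{for all} \quad i.
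\end{equation}

\subsection{Optimization problem}
\label{sub: problem}

Given a budget $C \geq M$, the server allocation problem is to find an allocation attaining
\begin{equation*}
T^*(C) \defeq \max \left\{T(c) : |c| = C\right\}.
\end{equation*}
We use the following results of Shanthikumar and Yao.

\begin{lemma}
\label{lem: known}
The throughput has the following properties.
\begin{enumerate}
\item[(a)] $T_n(c)$ is nondecreasing and concave in $n \geq 0$; see \cite{SY88b}.
\item[(b)] $T(c)$ is nondecreasing in each $c_i$ and nonincreasing in each $\rho_i$; see \cite{SY86}.
\item[(c)] If $\rho_1 \geq \dots \geq \rho_M$, then some optimal allocation has $c_1 \geq \dots \geq c_M$; see \cite{SY88}.
\end{enumerate}
\end{lemma}

\subsection{Performance bounds}
\label{sub: bounds}

Let $L(a, s)$ be the stationary mean number of jobs in an $M/M/s$ queue with offered load $a < s$, and let $L(a, s) \defeq \infty$ if $a \geq s$. As $a$ ranges over $[0, s)$, this function increases strictly and continuously from zero to infinity. The mean number of waiting jobs is $a / (s - a)$ times the probability of waiting, so
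\begin{equation}
\label{eq: bounds for L}
a \leq L(a, s) \leq a + \frac{a}{s - a} \quad \text{if} \quad a < s.
\end{equation}
The marginal value of a server is defined for $s > a$ by
\begin{equation*}
\Delta(a, s) \defeq L(a, s) - L(a, s + 1).
\end{equation*}
It is nonnegative and nonincreasing in $s$; see \cite{DP77}.

For $0 < \lambda < \min_i c_i / \rho_i$, the \emph{open network at rate $\lambda$} consists of independent random variables $Y_1, \dots, Y_M$, where $Y_i$ has the stationary law of an $M/M/c_i$ queue with offered load $\lambda \rho_i$. If $Y$ denotes their sum, then $P(Y = n)$ is proportional to $G_n(c) \lambda^n$, and hence
\begin{equation}
\label{eq: throughput as ratio}
T_n(c) = \lambda \frac{P(Y = n - 1)}{P(Y = n)} \quad \text{for all} \quad n \geq 0.
\end{equation}
Let $\lambda(c)$ be the unique rate at which $E[Y] = \sum_i L(\lambda \rho_i, c_i)$ equals $N$.

\begin{proposition}
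\label{prop: bounds}
Every allocation $c$ satisfies
\begin{equation*}
\left(1 - \frac{1}{\sqrt{N}}\right) T(c) \leq \lambda(c) \leq T(c).
\end{equation*}
\end{proposition}

\section{Allocation rules and main results}
\label{sec: rules}

Section \ref{sub: greedy} concerns the greedy rule and Section \ref{sub: trial rate} concerns marginal allocation at a trial rate. The complexity of the problem is described in Section \ref{sub: complexity}.

\subsection{Greedy allocation}
\label{sub: greedy}

The greedy rule starts from $g^M \defeq (1, \dots, 1)$ and sets $g^{C + 1} \defeq g^C + e_i$, where $i$ maximizes $T(g^C + e_i)$. The conjecture of \cite{SY88} is that $T(g^C) = T^*(C)$ for all $C$. The next two theorems hold regardless of how ties are broken.

\begin{theorem}
\label{the: three stations}
Let $M = 3$, $N = 30$ and $\rho = (0.999, 2, 2)$. The only optimal allocation is $(2, 2, 2)$ if $C = 6$ and $(1, 3, 3)$ if $C = 7$. Moreover, $T(g^7) < T^*(7)$. For every $M > 3$ there is also a network with $M$ stations for which the greedy rule is suboptimal.
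\end{theorem}

The optimal allocations in this example are not nested. Thus the conjecture cannot be rescued by changing the criterion used to select the next station. The loss in the example is small, but in large networks it can be a fixed fraction of the throughput.

\begin{theorem}
\label{the: large networks}
There exists $\gamma > 0$ such that the following holds for all large enough $m$. Consider a network with $m$ stations of workload $2$ and $k \defeq \floor{\gamma m}$ stations of workload $0.952$, and let $N \defeq \floor{m L(1.48, 2)}$. Then
\begin{equation*}
T^*(3m + k) > 1.05, \quad \text{whereas} \quad T(g^C) \leq 1 \quad \text{for all} \quad m + k \leq C < 3m + 2k.
\end{equation*}
\end{theorem}

\subsection{Marginal allocation at a trial rate}
\label{sub: trial rate}

Fix a budget $C$ and a trial rate $\lambda > 0$. Give $\floor{\lambda \rho_i} + 1$ servers to each station $i$, provided that the budget allows it. Then add the remaining servers one by one, each to a station with the largest current value of $\Delta(\lambda \rho_i, c_i)$. Denote the result by $c^\lambda$. Since $\Delta(a, s)$ is nonincreasing in $s$, this allocation minimizes $\sum_i L(\lambda \rho_i, c_i)$ subject to $|c| = C$.

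We call $\lambda$ \emph{admissible} if $c^\lambda$ is defined and $\sum_i L(\lambda \rho_i, c_i^\lambda) \leq N$.

\begin{theorem}
\label{the: trial rate}
The admissible rates form an interval $(0, \lambda^*]$, and
\begin{equation*}
T(c^\lambda) \geq \frac{\lambda}{\lambda^*} \left(1 - \frac{1}{\sqrt{N}}\right) T^*(C) \quad \text{for all} \quad \lambda \in (0, \lambda^*].
\end{equation*}
\end{theorem}

In particular, $\lambda^*$ can be located by bisection. The allocation $c^{\lambda^*}$ is asymptotically optimal as $N \to \infty$, uniformly over all the other parameters.

\subsection{Computational complexity}
\label{sub: complexity}

In the next two theorems the workloads are rational and all numbers are written in binary.

\begin{theorem}
\label{the: hardness}
It is NP-hard to decide whether $T^*(C) \geq \tau$ for a given rational $\tau$. It is also NP-hard to find an optimal allocation.
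\end{theorem}

\begin{theorem}
\label{the: scheme}
For each fixed $\varepsilon > 0$, an allocation $c$ with $|c| = C$ and $T(c) \geq (1 - \varepsilon) T^*(C)$ can be computed in polynomial time.
\end{theorem}

\begin{remark}
Our reduction uses exponentially large values of $N$ and $C$, so it does not establish strong NP-hardness. We also do not determine the worst-case ratio of the greedy rule.
\end{remark}

\section{Performance guarantees}
\label{sec: bounds}

We first compare the closed and open networks, and then deduce Theorems \ref{the: trial rate} and \ref{the: scheme}.

\begin{proof}[Proof of Proposition \ref{prop: bounds}]
Consider the open network at rate $\lambda \defeq \lambda(c)$, so that $E[Y] = N$. It follows from \eqref{eq: throughput as ratio} that $E[T_Y(c)] = \lambda$. By Lemma \ref{lem: known}(a) and Jensen's inequality, $\lambda \leq T(c)$.

Let $q \defeq \lambda / T(c)$, and assume that $q < 1$, since otherwise we are done. Lemma \ref{lem: known}(a) gives $T_n(c) \geq T(c) \min\{n / N, 1\}$. Setting $n = Y$ and taking expectations, we obtain
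\begin{equation*}
1 - q \leq \frac{E[(N - Y)^+]}{N} = \frac{E[(Y - N)^+]}{N}.
\end{equation*}
If $n > N$, then $T_n(c) \geq T(c)$, so $P(Y = n) \leq q P(Y = n - 1)$ by \eqref{eq: throughput as ratio}. It follows that $P(Y \geq N + j) \leq q^j$ for all $j \geq 1$, and thus $E[(Y - N)^+] \leq q / (1 - q)$. We conclude that $(1 - q)^2 \leq 1 / N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the: trial rate}]
By the minimizing property of $c^\lambda$, a rate $\lambda$ is admissible if and only if $\lambda \leq \lambda(c)$ for some $c$ with $|c| = C$. So the admissible rates form the interval $(0, \lambda^*]$ with $\lambda^* = \max\{\lambda(c) : |c| = C\}$. Proposition \ref{prop: bounds}, applied to an optimal allocation, yields
\begin{equation}
\label{eq: benchmark}
\lambda^* \geq \left(1 - 1 / \sqrt{N}\right) T^*(C).
\end{equation}
If $\lambda$ is admissible, then the same proposition gives $T(c^\lambda) \geq \lambda(c^\lambda) \geq \lambda$.
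\end{proof}

Two points remain for the approximation scheme: small populations, and stations with so many servers that $L$ cannot be evaluated exactly in polynomial time.

\begin{proof}[Proof of Theorem \ref{the: scheme}]
We may assume that $1 / \varepsilon \geq 2$ is an integer, and it suffices to obtain the factor $(1 - \varepsilon)^3$. By Lemma \ref{lem: known}(b), we may relax the constraint to $|c| \leq C$. Let $n_0 \defeq \varepsilon^{-2}$.

Suppose that $N \leq n_0$, and order the stations by nonincreasing workload. The throughput is unchanged if each $c_i$ is replaced by $\min\{c_i, N\}$. By Lemma \ref{lem: known}(c), the optimum is therefore attained by a nonincreasing vector in $\{1, \dots, N\}^M$ with $|c| \leq C$. There are at most $(M + 1)^{n_0}$ such vectors, and each throughput can be computed exactly in polynomial time by multiplying truncated power series.

Suppose now that $N > n_0$. Define $\hat{L}(a, s) \defeq a$ if $s > \max\{a, n_0\}$, and $\hat{L}(a, s) \defeq L(a, s)$ otherwise. Then
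\begin{equation}
\label{eq: surrogate}
L\left((1 - \varepsilon) a, s\right) \leq \hat{L}(a, s) \leq L(a, s).
\end{equation}
Indeed, if $s > \max\{a, n_0\}$, then \eqref{eq: bounds for L} bounds the left-hand side by $(1 - \varepsilon) a [1 + 1 / (\varepsilon s)] \leq a$.

Call $\lambda$ feasible if $\sum_i \hat{L}(\lambda \rho_i, c_i) \leq N$ for some $c$ with $|c| \leq C$. To test this, it is enough to consider $c_i = \floor{\lambda \rho_i} + 1 + j_i$ with $0 \leq j_i \leq n_0$. Smaller values make $\hat{L}$ infinite and larger ones do not reduce it. For rational $\lambda$, dynamic programming over the stations and the partial sums of the $j_i$ decides feasibility and finds a witness $c$ in polynomial time.

Let $\lambda_0 \defeq 1 / (2 \sum_i \rho_i)$. By \eqref{eq: bounds for L}, we have $\lambda_0 \leq \lambda^* \leq 2N \lambda_0$, and by \eqref{eq: surrogate}, every $\lambda \leq \lambda^*$ is feasible. Test the $O(\varepsilon^{-1} \log N)$ rates of the form $\lambda_0 (1 - \varepsilon)^{-j}$ in $[\lambda_0, 2N\lambda_0]$. The largest feasible one satisfies $\lambda \geq (1 - \varepsilon) \lambda^*$, and its witness satisfies $\lambda(c) \geq (1 - \varepsilon) \lambda$ by \eqref{eq: surrogate}. Proposition \ref{prop: bounds} and \eqref{eq: benchmark} now give $T(c) \geq (1 - \varepsilon)^3 T^*(C)$.
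\end{proof}

\section{Suboptimality of greedy allocation}
\label{sec: greedy}

Theorem \ref{the: three stations} is proved by a direct computation in Section \ref{sub: three stations}. In Section \ref{sub: large networks} we identify the choices of the greedy rule in a large network and prove Theorem \ref{the: large networks}.

\subsection{Three stations}
\label{sub: three stations}

We need the following cases of \eqref{eq: generating function}:
\begin{equation*}
f_{\rho, 1}(z) = \frac{1}{1 - \rho z}, \qquad f_{\rho, 2}(z) = \frac{2 + \rho z}{2 - \rho z}, \qquad f_{2, 3}(z) = \frac{3 + 4z + 2z^2}{3 - 2z}.
\end{equation*}

\begin{proof}[Proof of Theorem \ref{the: three stations}]
Let $G_n^\circ$ and $T^\circ$ refer to the workloads $\rho^\circ \defeq (1, 2, 2)$. We have $0.999 \rho^\circ \leq \rho \leq \rho^\circ$, and the throughput is homogeneous of degree $-1$ in the workloads. Hence, Lemma \ref{lem: known}(b) gives
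\begin{equation*}
T^\circ(c) \leq T(c) \leq T^\circ(c) / 0.999.
\end{equation*}

\emph{Six servers.} Under $\rho^\circ$, the generating functions of $(2, 2, 2)$ and $(1, 3, 2)$ are
\begin{align*}
\frac{(2 + z)(1 + z)^2}{(2 - z)(1 - z)^2} &= -1 + \frac{12}{(1 - z)^2} - \frac{28}{1 - z} + \frac{36}{2 - z}, \\
\frac{(1 + z)(3 + 4z + 2z^2)}{(1 - z)^2 (3 - 2z)} &= -1 + \frac{18}{(1 - z)^2} - \frac{61}{1 - z} + \frac{135}{3 - 2z}.
\end{align*}
Therefore, for $n \geq 1$,
\begin{equation*}
G_n^\circ(2, 2, 2) = 12n - 16 + 18 (1/2)^n \quad \text{and} \quad G_n^\circ(1, 3, 2) = 18n - 43 + 45 (2/3)^n.
\end{equation*}
Since $(2/3)^{30} < 6 \cdot 10^{-6}$, we obtain
\begin{equation}
\label{eq: six servers}
T(1, 2, 3) = T(1, 3, 2) < \frac{479.001}{497 \cdot 0.999} < 0.965 < \frac{332}{344} < T(2, 2, 2).
\end{equation}
Any other allocation of six servers has $\min\{c_2, c_3\} = 1$, so its throughput is at most $1/2$ by \eqref{eq: bottleneck}. Thus $(2, 2, 2)$ is the only optimum.

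\emph{Seven servers.} Any allocation other than $(1, 3, 3)$ has $\min\{c_2, c_3\} \leq 2$, so its throughput is at most one. We claim that $T(1, 3, 3) > 1$. Write $G_n$ for $G_n(1, 3, 3)$, and let $b_n$ be the $n$th coefficient of $f_{2, 3}^2$. Then $G_n = 0.999 G_{n - 1} + b_n$, and in particular
\begin{equation*}
G_{29} - G_{30} = 0.001 G_{29} - b_{30}.
\end{equation*}
As $b_0 = 1$ and $b_1 = 4$, we have $G_{29} \geq 5 \cdot 0.999^{29} > 4.8$. The $n$th coefficient of $f_{2, 3}$ is at most $(9/2)(2/3)^n$, so $b_{30} \leq 31 (81/4) (2/3)^{30} < 0.004$. Hence $G_{29} > G_{30}$, as claimed.

\emph{The greedy path.} Suppose that $g^7 = (1, 3, 3)$. Then station one never receives a second server, and $g^4$ is $(1, 2, 1)$ or $(1, 1, 2)$. Since $G_n^\circ(1, 2, 2) = 2n^2 + 2n + 1$, we have
\begin{equation}
\label{eq: five servers}
T(1, 2, 2) \geq \frac{1741}{1861} > \frac{1}{2} \geq T(1, 3, 1) = T(1, 1, 3).
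\end{equation}
Thus $g^5 = (1, 2, 2)$. But then $g^6 = (2, 2, 2)$ by \eqref{eq: six servers}, which is a contradiction.

\emph{More stations.} Append $M - 3$ stations with a small positive workload and let $C = M + 4$. The strict inequalities in \eqref{eq: six servers}, \eqref{eq: five servers} and $T(1, 3, 3) > 1$ persist by continuity when each new station has one server. By \eqref{eq: bottleneck}, the only allocation with throughput above one is $(1, 3, 3, 1, \dots, 1)$. The previous paragraph shows that the greedy rule does not reach it.
\end{proof}

\subsection{Large networks}
\label{sub: large networks}

The next lemma shows that the gain from one more server is asymptotically proportional to its marginal value at the current rate. The proof is given in Appendix \ref{app: auxiliary}.

\begin{lemma}
\label{lem: marginal gain}
Consider a sequence of networks with $M \to \infty$, each with an allocation $c$. Let $a_i \defeq \lambda(c) \rho_i$, and let $\sigma^2$ be the variance of $Y$ at rate $\lambda(c)$. Suppose that there exists $\varepsilon > 0$ such that $\varepsilon \leq a_i \leq 1 / \varepsilon$ and $a_i \leq (1 - \varepsilon) c_i$ at all the stations of all the networks. Then
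\begin{equation*}
\max_i \left|\sigma^2 \left(\frac{T(c + e_i)}{T(c)} - 1\right) - \Delta(a_i, c_i)\right| \to 0.
\end{equation*}
\end{lemma}

We also need to know that the greedy rule fills the stations of workload $2$ evenly.

\begin{lemma}
\label{lem: even filling}
If $M \geq 3$, $N \geq 2$, $\rho_i = \rho_j = 2$, $c_i = 1$ and $c_j = 2$, then $T(c + e_i) > T(c + e_j)$.
\end{lemma}

\begin{proof}
Let $F$ be the product of the generating functions of the other stations, and let $A \defeq f_{2, 2}^2$ and $B \defeq f_{2, 1} f_{2, 3}$. Denote coefficients by subscripts, with $F_{-1} \defeq 0$. The difference $T(c + e_i) - T(c + e_j)$ has the sign of
\begin{multline*}
(FA)_{N - 1} (FB)_N - (FA)_N (FB)_{N - 1} \\
= \sum_{0 \leq r < s \leq N} \left(A_r B_s - A_s B_r\right) \left(F_{N - 1 - r} F_{N - s} - F_{N - r} F_{N - 1 - s}\right).
\end{multline*}
The second factor is nonnegative because $F_{n - 1} / F_n$ is nondecreasing, by Lemma \ref{lem: known}(a). It is positive if $s = N$. For the first factor, note that $A_0 = B_0 = 1$ and $A_1 = B_1 = 4$, while $A_n = 4n \leq 2A_{n - 1}$ and $B_n > 2B_{n - 1}$ for $n \geq 2$. So $B_n / A_n$ is nondecreasing and $B_N / A_N > 1$. All the terms are therefore nonnegative, and the term $(r, s) = (0, N)$ is positive.
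\end{proof}

\begin{proof}[Proof of Theorem \ref{the: large networks}]
Call the stations of workload $2$ heavy and the others light. We use the formulas
\begin{equation*}
L(a, 1) = \frac{a}{1 - a}, \quad L(a, 2) = \frac{4a}{4 - a^2}, \quad L(a, 3) = a + \frac{a^4}{(3 - a)(6 + 4a + a^2)}.
\end{equation*}
They give $\nu \defeq L(1.48, 2) = 3.2714\ldots$ and $L(1.48, 3) = 1.7036\ldots$, and at $\lambda = 0.74$,
\begin{equation*}
\Delta(0.952 \lambda, 1) > 1.579 \quad \text{and} \quad \Delta(2 \lambda, 2) < 1.568.
\end{equation*}
By continuity, there exists $\lambda_1 \in (0, 0.74)$ such that
\begin{equation}
\label{eq: ranking}
\Delta(0.952 \lambda, 1) \geq \Delta(2 \lambda, 2) + 0.01 \quad \text{for all} \quad \lambda \in [\lambda_1, 0.74].
\end{equation}
Fix $0 < \gamma \leq 10^{-6}$ such that $L(2 \lambda_1, 2) + 3 \gamma < \nu$.

Let $c^*$ give three servers to each heavy station and one to each light station, so that $|c^*| = 3m + k$. At rate $1.05$, the mean population of the open network is
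\begin{equation*}
m L(2.1, 3) + k L(0.9996, 1) < 3.25 m + 2499 k < N
\end{equation*}
for large $m$. Therefore $T(c^*) \geq \lambda(c^*) > 1.05$ by Proposition \ref{prop: bounds}.

Now consider the first step, if any, at which the greedy rule gives a third server to a heavy station, and let $c$ be the allocation right before this step. Every heavy station has at most two servers under $c$, and hence exactly two by Lemma \ref{lem: even filling}. We claim that, for large $m$, every light station has at least two servers under $c$.

To prove this, note that $m L(2 \lambda(c), 2) \leq N \leq m \nu$, so $\lambda(c) \leq 0.74$. At rate $\lambda(c)$, the mean number of jobs at a light station is thus at most $L(0.952 \cdot 0.74, 1) < 3$. It follows that
\begin{equation*}
L(2 \lambda(c), 2) \geq \nu - 3 \gamma - 1 / m,
\end{equation*}
and hence $\lambda(c) \in [\lambda_1, 0.74]$ for large $m$. If the claim failed for infinitely many $m$, then Lemma \ref{lem: marginal gain} would apply to the corresponding allocations $c$. By \eqref{eq: ranking}, a second server at a light station would eventually yield strictly more throughput than a third server at a heavy station. This contradicts the choice made by the greedy rule, and proves the claim.

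Finally, suppose that $T(g^C) > 1$. Then every heavy station has at least three servers under $g^C$, by \eqref{eq: bottleneck}, and every light station has at least two, by the claim. Hence $C \geq 3m + 2k$.
\end{proof}

\section{Hardness of server allocation}
\label{sec: hardness}

This section proves Theorem \ref{the: hardness}. The network is constructed in Section \ref{sub: construction}, its throughput is expanded in Section \ref{sub: expansion}, and the reduction is completed in Section \ref{sub: reduction}.

\subsection{Construction of the network}
\label{sub: construction}

An instance of the balanced partition problem consists of positive integers $v_1, \dots, v_M$, where $M = 2b \geq 4$. The question is whether $b$ of them add up to half of the total. This problem is NP-complete \cite[Problem SP12]{GJ79}.

Let $D$ be a large integer, to be chosen later, and define
\begin{equation*}
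\delta \defeq \frac{1}{D}, \quad w_i \defeq \delta v_i, \quad W \defeq \sum_{i = 1}^M w_i, \quad W_2 \defeq \sum_{i = 1}^M w_i^2, \quad \kappa \defeq \frac{2(b - 1)}{b + 1}.
\end{equation*}
The following quantities are chosen to cancel unwanted terms in the expansion below:
\begin{align*}
\chi_i &\defeq \left[\frac{b(b - 1)^2}{b + 1} + (b - 1)(b - 2)\right] w_i^2 + \left[\kappa - 2(b - 1)\right] W w_i, \\
\theta_i &\defeq -b(b - 1) w_i + b \chi_i.
\end{align*}
We take $D \geq M$ so large that $w_i \leq 1 / b$ and $-1 < \theta_i < 0$ for all $i$. Let $K$ be a large power of $D^3$ and let $d_i \defeq K w_i$, which is an integer. The network is specified by
\begin{equation*}
\rho_i \defeq d_i \left(1 - \frac{\theta_i}{K}\right), \qquad C \defeq b + \sum_{i = 1}^M d_i, \qquad N \defeq K + \sum_{i = 1}^M d_i.
\end{equation*}
Informally, station $i$ needs $d_i$ servers, and there are spare servers for half of the stations. The other half remain bottlenecks, and they will be one side of the partition.

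An allocation with $|c| = C$ is called \emph{regular} if $c_i \geq d_i$ for all $i$. For such an allocation, let
\begin{equation*}
\eta_i \defeq \theta_i + \frac{c_i - d_i}{w_i} \quad \text{and} \quad \Phi(c) \defeq M - 1 - \frac{E\left[(\eta \cdot U) \e^{-\eta \cdot U}\right]}{E\left[\e^{-\eta \cdot U}\right]},
\end{equation*}
where $U$ is uniform on the simplex $\{u \in [0, 1]^M : \sum_i u_i = 1\}$.

\subsection{Expansion of the throughput}
\label{sub: expansion}

The first lemma reduces the throughput to $\Phi$; see Appendix \ref{app: auxiliary} for the proof.

\begin{lemma}
\label{lem: scaling}
There is an absolute constant $\alpha$ such that, if $K \geq D^\alpha$, then every regular allocation satisfies
\begin{equation*}
\left|K \left(\frac{1}{T(c)} - 1\right) - \Phi(c)\right| \leq D^\alpha K^{-1/3}.
\end{equation*}
\end{lemma}

In the rest of this section, the constants implied by $O(\cdot)$ do not depend on $D$, $K$ or $c$. Their logarithms are bounded by a fixed polynomial in the length of the partition instance, and the same holds for all the lower bounds imposed on $D$. Define
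\begin{equation*}
\Phi_0 \defeq (b - 1)\left[1 + W + W^2 - (b - 2) W_2\right] - \frac{\kappa W^2}{4} = b - 1 + O(\delta).
\end{equation*}

\begin{lemma}
\label{lem: expansion}
Let $c$ be regular, and let $B \defeq \{i : c_i = d_i\}$ and $y \defeq \sum_{i \in B} w_i$. Then $|B| \geq b$. If $|B| > b$, then $\Phi(c) \geq b - O(\delta)$. If $|B| = b$, then
\begin{equation*}
\Phi(c) = \Phi_0 + \kappa \left(y - \frac{W}{2}\right)^2 + O(\delta^3).
\end{equation*}
\end{lemma}

\begin{proof}
There are $b$ spare servers, so $\beta \defeq |B|$ satisfies $b \leq \beta < M$. The convolution of the $M$ functions $t \mapsto \e^{-\eta_i t}$ on $[0, \infty)$ is
\begin{equation*}
Z(t) = \frac{t^{M - 1}}{(M - 1)!} E\left[\e^{-t \eta \cdot U}\right], \quad \text{and thus} \quad \Phi(c) = \frac{Z'(1)}{Z(1)}.
\end{equation*}

We treat the factors in $B$ and outside $B$ separately. Let $V$ be uniform on the simplex indexed by $B$, and let $\xi \defeq \sum_{i \in B} \theta_i V_i$. The convolution of the factors in $B$ is proportional to $z(t) \defeq t^{\beta - 1} E[\e^{-t \xi}]$, which we extend by zero to $t < 0$. If $i \notin B$, then $\eta_i \geq 1 / w_i - 1 > 0$. Let $X$ be a sum of independent exponential variables with rates $\eta_i$, $i \notin B$. Then $Z(t)$ is proportional to $E[z(t - X)]$. As $\beta \geq 2$, the function $z$ is Lipschitz on $(-\infty, 2]$, so
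\begin{equation*}
\Phi(c) = \frac{E[z'(1 - X)]}{E[z(1 - X)]}.
\end{equation*}

Let $\mu \defeq E[X]$, and note that $E[X^j] = O(\delta^j)$ for $j \leq 3$. The function $z$ and its first four derivatives are $O(1)$ on $(0, 1]$, and $z(1) \geq 1$. Hence, the second-order Taylor expansions of $z(1 - x)$ and $z'(1 - x)$ at $x = 0$ have error $O(x^3)$ for $0 \leq x < 1$. This bound holds trivially for $x > 1$, where both functions vanish. Writing $g \defeq z' / z$ and expanding the quotient, we get
\begin{equation}
\label{eq: quotient}
\Phi(c) = g(1) - \mu g'(1) + \frac{\mu^2 + \Var X}{2} g''(1) + g(1) g'(1) \Var X + O(\delta^3).
\end{equation}

The function $(\beta - 1) / t - g(t)$ is the mean of $\xi$ under the law tilted by $\e^{-t \xi}$. Its first derivative is minus the tilted variance, and its second derivative is the tilted third central moment. Since $|\xi| = O(\delta)$, it follows that
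\begin{align*}
g(1) &= \beta - 1 - E[\xi] + \Var \xi + O(\delta^3), \\
g'(1) &= -(\beta - 1) + O(\delta^2), \qquad g''(1) = 2(\beta - 1) + O(\delta^3).
\end{align*}
Substituting in \eqref{eq: quotient}, we obtain
\begin{equation}
\label{eq: second order}
\Phi(c) = (\beta - 1)\left[1 + \mu + \mu^2 - (\beta - 2) \Var X\right] - E[\xi] + \Var \xi + O(\delta^3).
\end{equation}
In particular $\Phi(c) = \beta - 1 + O(\delta)$, which settles the case $\beta > b$.

Suppose that $\beta = b$. For $i \notin B$ we then have $c_i = d_i + 1$, and so $1 / \eta_i = w_i / (1 + \theta_i w_i) = w_i + O(\delta^3)$. With $y_2 \defeq \sum_{i \in B} w_i^2$, this gives
\begin{equation*}
\mu = W - y + O(\delta^3) \quad \text{and} \quad \Var X = W_2 - y_2 + O(\delta^3).
\end{equation*}
The moments of the uniform distribution on the simplex give
\begin{align*}
E[\xi] &= \frac{1}{b} \sum_{i \in B} \theta_i = -(b - 1) y + \sum_{i \in B} \chi_i, \\
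\Var \xi &= \frac{1}{b + 1} \left(\frac{1}{b} \sum_{i \in B} \theta_i^2 - E[\xi]^2\right) = \frac{(b - 1)^2}{b + 1} \left(b y_2 - y^2\right) + O(\delta^3).
\end{align*}
Insert these four expressions in \eqref{eq: second order}. The terms $\pm (b - 1) y$ cancel. By the definition of $\chi_i$, the terms in $y_2$ also cancel, and the coefficient of $Wy$ is $-\kappa$. The coefficient of $y^2$ is $b - 1 - (b - 1)^2 / (b + 1) = \kappa$. Therefore,
\begin{equation*}
\Phi(c) = (b - 1)\left[1 + W + W^2 - (b - 2) W_2\right] - \kappa W y + \kappa y^2 + O(\delta^3),
\end{equation*}
and the claim follows by completing the square.
\end{proof}

\subsection{Proof of the hardness result}
\label{sub: reduction}

\begin{proof}[Proof of Theorem \ref{the: hardness}]
Choose $D$ so large that three conditions hold: $\Phi_0 < b - 3/4$; $\Phi(c) > b - 1/4$ whenever $|B| > b$; and the error $O(\delta^3)$ in Lemma \ref{lem: expansion} is less than $\delta^2 / 24$ in absolute value. A power of two with a suitable polynomial exponent suffices. Next let $K$ be a fixed power of $D^3$ such that the error in Lemma \ref{lem: scaling} is less than $\delta^2 / 24$. The network and the threshold
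\begin{equation*}
\tau \defeq \left(1 + \frac{\Phi_0 + \delta^2 / 12}{K}\right)^{-1}
\end{equation*}
can then be computed in polynomial time. With $R(c) \defeq K(1 / T(c) - 1)$, we have $T(c) \geq \tau$ if and only if $R(c) \leq \Phi_0 + \delta^2 / 12$. There are four cases for an allocation with $|c| = C$.
\begin{enumerate}
\item[(i)] If $c_i < d_i$ for some $i$, then \eqref{eq: bottleneck} and $\rho_i > d_i$ give $1 / T(c) > 1 + 1 / d_i$. Thus $R(c) > 1 / w_i \geq b$.
\item[(ii)] If $c$ is regular and $|B| > b$, then $R(c) > b - 1/2$.
\item[(iii)] If $c$ is regular, $|B| = b$ and $y \neq W / 2$, then $|y - W / 2| \geq \delta / 2$. Since $\kappa \geq 2/3$, we get $R(c) > \Phi_0 + \delta^2 / 6 - \delta^2 / 12 = \Phi_0 + \delta^2 / 12$.
\item[(iv)] If $c$ is regular, $|B| = b$ and $y = W / 2$, then $R(c) < \Phi_0 + \delta^2 / 12$.
\end{enumerate}
So $T(c) \geq \tau$ exactly in case (iv). Every set $B$ of size $b$ arises from a regular allocation, hence $T^*(C) \geq \tau$ if and only if a balanced partition exists. In that event every optimal allocation falls under (iv) and exhibits such a partition, so finding an optimal allocation is NP-hard as well.
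\end{proof}

\appendix

\section{Auxiliary results}
\label{app: auxiliary}

\begin{proof}[Proof of Lemma \ref{lem: marginal gain}]
Select a station $i$ in each network; it suffices to prove the limit for every such selection. All the open networks below are taken at rate $\lambda(c)$. Let $Y_i^+$ be the number of jobs at station $i$ when it has $c_i + 1$ servers, independent of the other stations, and let $Y^+$ be the corresponding total. Define
\begin{equation*}
p_n \defeq P(Y = n) \quad \text{and} \quad u_n \defeq P(Y^+ = n) - p_n.
\end{equation*}
By \eqref{eq: throughput as ratio},
\begin{equation}
\label{eq: gain}
\frac{T(c + e_i)}{T(c)} - 1 = \frac{(u_{N - 1} - u_N) p_N - u_N (p_{N - 1} - p_N)}{(p_N + u_N) p_{N - 1}}.
\end{equation}

For each station $l$, we have $P(Y_l = n + 1) / P(Y_l = n) = a_l / \min\{n + 1, c_l\}$. The assumptions therefore imply that the $Y_l$ and $Y_i^+$ have uniformly geometric tails, and that $P(Y_l = 0)$ and $P(Y_l = 1)$ are bounded away from zero. In particular, the third moments are uniformly bounded and $\sigma^2$ is of order $M$.

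Let $\psi_l$ be the characteristic function of $Y_l - E[Y_l]$, and let $\varphi \defeq \prod_{l \neq i} \psi_l$. The inequality
\begin{equation*}
|\psi_l(t)|^2 \leq 1 - 2 P(Y_l = 0) P(Y_l = 1) (1 - \cos t)
\end{equation*}
shows that $|\varphi(t)| \leq \e^{-\zeta \sigma^2 t^2}$ on $[-\pi, \pi]$, for some constant $\zeta > 0$. Also, $\varphi(t / \sigma) \to \e^{-t^2 / 2}$ by Lyapunov's central limit theorem.

Let $\psi_i^+$ be the characteristic function of $Y_i^+ - E[Y_i]$. Then $\psi_i(t) = 1 + O(t^2)$ and
\begin{equation*}
\psi_i^+(t) - \psi_i(t) = -\im t \Delta(a_i, c_i) + O(t^2),
\end{equation*}
uniformly along the sequence. Since $E[Y] = N$, Fourier inversion gives, for $s \in \{0, 1\}$,
\begin{equation*}
p_{N - s} = \frac{1}{2\pi} \int_{-\pi}^\pi \e^{\im st} \varphi(t) \psi_i(t) dt, \qquad u_{N - s} = \frac{1}{2\pi} \int_{-\pi}^\pi \e^{\im st} \varphi(t) \left[\psi_i^+(t) - \psi_i(t)\right] dt.
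\end{equation*}
Replacing $t$ by $t / \sigma$ and using dominated convergence, we obtain
\begin{align*}
\sigma p_N &= (2\pi)^{-1/2} + o(1), & \sigma^2 (p_{N - 1} - p_N) &= o(1), \\
\sigma^2 u_N &= o(1), & \sigma^3 (u_{N - 1} - u_N) &= (2\pi)^{-1/2} \Delta(a_i, c_i) + o(1).
\end{align*}
The lemma follows by inserting these estimates in \eqref{eq: gain}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: scaling}]
In this proof, the constants implied by $O(\cdot)$ and the lower bounds imposed on $K$ are at most fixed powers of $D$. Note that $M \leq D$, $|\eta_i| \leq D^2$ and $c_i \leq K$. Also,
\begin{equation*}
x_i \defeq \frac{\rho_i}{c_i} = 1 - \frac{\eta_i}{K} + O(K^{-2}).
\end{equation*}

Let $h_n$ be the $n$th coefficient of $\prod_i (1 - x_i z)^{-1}$. The multinomial theorem and the moments of $U$ give $h_n = \binom{n + M - 1}{n} E[(x \cdot U)^n]$, so
\begin{equation*}
r_n \defeq \frac{h_n}{h_{n - 1}} = \left(1 + \frac{M - 1}{n}\right) \frac{E[(x \cdot U)^n]}{E[(x \cdot U)^{n - 1}]}.
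\end{equation*}
The last quotient lies between $\min_i x_i$ and $\max_i x_i$, and hence
\begin{equation}
\label{eq: crude ratio}
r_n = 1 + O(1 / K) \quad \text{uniformly over} \quad n \geq K.
\end{equation}
If $n = K + O(K^{2/3})$, then $(x \cdot U)^{n - 1} = \e^{-\eta \cdot U} [1 + O(K^{-1/3})]$ uniformly on the simplex. Since $K(x \cdot U - 1) = -\eta \cdot U + O(1 / K)$, we conclude that
\begin{equation}
\label{eq: fine ratio}
K(r_n - 1) = \Phi(c) + O(K^{-1/3}) \quad \text{if} \quad n = K + O(K^{2/3}).
\end{equation}

For integer vectors $k$ with $0 \leq k_i < c_i$, define
\begin{equation*}
n(k) \defeq N - |k| = K - b + \sum_{i = 1}^M (c_i - k_i) \quad \text{and} \quad \omega(k) \defeq h_{n(k) - 1} \prod_{i = 1}^M \left(1 - \frac{k_i}{c_i}\right) \frac{\rho_i^{k_i}}{k_i!}.
\end{equation*}
Then $n(k) > K$, and the factorization in \eqref{eq: generating function} shows that
\begin{equation}
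\label{eq: weighted average}
\frac{1}{T(c)} = \frac{G_N(c)}{G_{N - 1}(c)} = \frac{\sum_k \omega(k) r_{n(k)}}{\sum_k \omega(k)}.
\end{equation}

It remains to show that the weights concentrate where \eqref{eq: fine ratio} applies. Let $J \defeq K^{2/3}$, which is an integer. If $c_i - k_i \geq J$, then \eqref{eq: crude ratio} and $c_i \leq K$ give
\begin{align*}
\frac{\omega(k + e_i)}{\omega(k)} &= \left(1 - \frac{1}{c_i - k_i}\right) \frac{c_i}{k_i + 1} \cdot \frac{x_i}{r_{n(k) - 1}} \\
&\geq \left(1 - \frac{1}{J}\right) \left(1 + \frac{J - 1}{K}\right) \left[1 - O(1 / K)\right] \geq 1 + \frac{K^{-1/3}}{2}.
\end{align*}
Thus $c_i - k_i \geq 2J$ implies $\omega(k) \leq \exp(-K^{1/3} / 4)\, \omega(k + J e_i)$. The map $k \mapsto k + J e_i$ is injective, so the vectors with $\max_i (c_i - k_i) \geq 2J$ carry at most a fraction $M \exp(-K^{1/3} / 4)$ of the total weight. All the other vectors satisfy $n(k) = K + O(K^{2/3})$. The lemma follows from \eqref{eq: weighted average}, by applying \eqref{eq: crude ratio} to the former vectors and \eqref{eq: fine ratio} to the latter.
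\end{proof}

\end{document}
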